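\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Roman{thmA}}
\newtheorem{corA}{Corollary}
\renewcommand{\thecorA}{\Roman{corA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\sO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\piN}{\pi^{\mathrm N}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Embedding problems over projective curves]{Embedding problems for the Nori fundamental group scheme of a projective curve}
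\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 14L15, 14G17, 14H40}
\keywords{Nori fundamental group scheme, embedding problem, essentially finite cover, Jacobian}

\begin{abstract}
Let $X$ be a smooth projective curve of genus at least two over an algebraically closed field of characteristic $p>0$. We prove that a finite embedding problem for the Nori fundamental group scheme of $X$ has a proper solution over a finite \'etale cover if its kernel is solvable, and over an essentially finite cover in all cases. In particular, every finite commutative group scheme lies in the Jacobian of an \'etale cover of $X$. The proof rests on a vanishing theorem: the first cohomology of a line bundle of positive degree dies on a finite \'etale cover.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K\subseteq E$ be a finite Galois extension with group $\bar G$, and let $G\to\bar G$ be a surjection of finite groups. The embedding problem of Galois theory asks for a second extension $E\subseteq L$ such that the tower is Galois over $K$ with group $G$. For $E=K$ this is the inverse Galois problem. Together these questions measure how far a Galois group is from being free. By a theorem of Iwasawa, a countably generated profinite group is free of infinite rank exactly when all its finite embedding problems can be solved in this way.

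The same questions arise for the \'etale fundamental group of a curve over an algebraically closed field $k$ of characteristic $p>0$. For an affine curve the finite quotients were determined by Raynaud and Harbater \cite{Ra94,Ha}. The group is not free, but Harbater and Stevenson \cite{HS} proved that every finite embedding problem can be solved on an open subgroup (see also \cite{BK}). These results depend on wild ramification at infinity.

Nori's fundamental group scheme $\piN(X)$ classifies torsors under all finite group schemes \cite{No}. For proper $X$ the corresponding Galois theory is due to Antei, Biswas, Emsalem, Tonini and Zhang \cite{ABETZ}: pointed towers of torsors have Galois closures, and subgroups of finite index correspond to essentially finite covers. That theory does not say which groups and which towers occur. Otabe \cite{Ot,Ot2} and Otabe, Tonini and Zhang \cite{OTZ} studied this question for affine curves. A projective curve has no point at infinity to exploit, and torsors are scarce. A general curve is ordinary, so it has no non-trivial $\alpha_p$-torsor, and it is a theorem of Raynaud \cite{Ra00} that one of its \'etale covers does. We show that all obstructions disappear on covers.

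Let $X$ be a smooth projective connected curve over $k$. An \emph{embedding problem} for $X$ is a pair of surjections
\[
\varphi\colon\piN(X)\longrightarrow\bar G,\qquad \alpha\colon G\longrightarrow\bar G,
\]
where $G$ and $\bar G$ are finite group schemes. Its \emph{kernel} is $\ker\alpha$. A \emph{proper solution} over a cover $Y\to X$ is a surjection $\psi\colon\piN(Y)\to G$ such that $\alpha\psi$ is the restriction of $\varphi$. In other words, the $\bar G$-torsor given by $\varphi$ becomes over $Y$ the first step of a tower which is a Nori-reduced $G$-torsor. Here is the main result.

\begin{thmA}\label{I}
Let $X$ have genus at least $2$, and let $(\varphi,\alpha)$ be an embedding problem for $X$.
\begin{enumerate}
\item If the kernel is solvable, there is a proper solution over a connected finite \'etale cover of $X$.
\item For any kernel, there is a proper solution over an inflexible essentially finite cover of $X$.
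\end{enumerate}
\end{thmA}

There is no hypothesis on $p$, on $k$ or on the moduli of $X$. The first corollary is Raynaud's theorem when $K=\alpha_p$.

\begin{corA}\label{cI}
Let $X$ have genus at least $2$. Every finite commutative $k$-group scheme $K$ is a subgroup of the Jacobian of some connected finite \'etale cover of $X$.
\end{corA}

Theorem \ref{I}(1) also determines a large part of the identity component $\piN(X)^0$.

\begin{corA}\label{cII}
Let $X$ have genus at least $2$. If $G\to\bar G$ is a surjection of solvable infinitesimal group schemes, then every surjection $\piN(X)^0\to\bar G$ lifts to a surjection onto $G$. If $k$ is countable, the maximal pro-solvable quotient of $\piN(X)^0$ is independent of $X$ up to isomorphism.
\end{corA}

Non-solvable group schemes also occur on \'etale covers, because the tower of \'etale covers can imitate wild ramification. We write $H\wr\Gamma=H^\Gamma\rtimes\Gamma$.

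\begin{thmA}\label{II}
Let $X$ have genus at least $2$, and let $H$ be an infinitesimal quotient of $\piN(\A^1_k)$. For every finite \'etale quotient $\Gamma$ of $\piN(X)$, the embedding problem $H\wr\Gamma\to\Gamma$ has a proper solution over a connected finite \'etale cover of $X$. In particular $H$ is a quotient of $\piN(Y)$ for some such cover $Y$.
\end{thmA}

This applies to the Frobenius kernels of simply connected semisimple groups \cite[Theorem 1.2(2)]{Ot} and, for $p>5$, to all non-abelian simple infinitesimal group schemes \cite[Theorem 1.4]{OTZ}. We do not know whether \'etale covers suffice in Theorem \ref{I} for every kernel.

Both theorems come from the following one. It says that, as far as $H^1$ of positive line bundles is concerned, the universal \'etale cover of $X$ behaves like the projective line.

\begin{thmA}\label{III}
Let $X$ have genus at least $2$, and let $N$ be a line bundle of positive degree on $X$. There is a connected finite \'etale cover $Y\to X$ such that $H^1(X,N)\to H^1(Y,N_Y)$ is zero.

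More generally, let $X_0\to X$ be a connected Galois \'etale cover, and let $E$ be an iterated extension of line bundles of positive degree on $X_0$. There is a finite \'etale cover $Y\to X$ such that $Y_0=Y\times_XX_0$ is connected and $H^1(X_0,E)\to H^1(Y_0,E_{Y_0})$ is zero.
\end{thmA}

That such classes die on a finite cover which may be ramified or inseparable is classical; see \cite{Bh} for much more general results. The point here is that the cover is \'etale.

Several tools are borrowed. Producing sections from theta functions and positive line subbundles is the method of \cite{Ra00}, and the count of torsion points in Lemma \ref{torsion} goes back to \cite{Ra82}. Lemma \ref{semistable}(1) follows an argument of Sun \cite{Su}. The induction in Section \ref{s3} is the usual one for solvable kernels, as in \cite{Se,Ot2}. The new step is to multiply those sections by classes that Artin--Schreier covers kill, and to prove that the products fill up $H^1$ (Proposition \ref{key}).

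Two earlier results are related to the corollaries. Pries and Ulmer \cite{PU} realize every $\mathrm{BT}_1$ group scheme in the Jacobian of a Fermat curve. Bogomolov and Tschinkel \cite{BT} show that the \'etale covers of a hyperelliptic curve over $\overline{\F}_p$ dominate all curves over that field, which gives another source of torsors for those special curves.

The first section fixes notation and collects known facts. The second proves Theorem \ref{III}. The third proves Theorem \ref{I}(1) and the two corollaries. Theorem \ref{II} is proved in the fourth section and Theorem \ref{I}(2) in the fifth. The last section shows that several hypotheses cannot be removed.

\section{Notation and Preliminaries}

\subsection{Notation}
The field $k$ is algebraically closed of characteristic $p>0$. A \emph{curve} is smooth, projective and connected over $k$. An \emph{\'etale cover} is finite \'etale and connected. Base points are chosen compatibly and omitted, and the pullback of a sheaf is often denoted by the same letter. A cover \emph{kills} a cohomology group if the pullback map is zero.

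We write $F$ for the absolute Frobenius and $Z^{(e)}$ for the $e$-th Frobenius twist of a $k$-scheme $Z$. On a curve we put $B^e=F^e_*\sO/\sO$ and $B=B^1$. These vector bundles are compatible with \'etale pullback, and in genus $g$ they have slope $g-1$.

Given a $p$-linear or $p^{-1}$-linear endomorphism of a finite-dimensional vector space $V$, we let $V_\sst$ be the intersection of the images of its iterates, and we call $\dim V_\sst$ the \emph{stable rank}. The fixed vectors form an $\F_p$-structure on $V_\sst$, and the difference between the endomorphism and the identity is surjective on $V$.

A finite group scheme $G$ is the semidirect product $G^0\rtimes G(k)$. It is \emph{infinitesimal} if $G=G^0$. Its \emph{order} is $\dim_k\sO(G)$. Cohomology with coefficients in a group scheme is fppf cohomology. A pointed $G$-torsor over $X$ is \emph{Nori-reduced} if the corresponding map $\piN(X)\to G$ is surjective.

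\subsection{Preliminaries}

\begin{thm}[{\cite[Theorem I and Corollary I]{ABETZ}}]\label{galois}
Let $X$ be a curve. Then $Y\mapsto\piN(Y)$ is an equivalence between pointed inflexible essentially finite covers of $X$ and subgroups of finite index in $\piN(X)$. If $Y\to X$ is an \'etale cover, $\piN(Y)$ is the inverse image of $\pi_1^{\text{\rm\'et}}(Y)$.
\end{thm}

\begin{defn}
Fix a Galois \'etale cover $X_0\to X$ with group $\Gamma$. An \'etale cover $Y\to X$ is \emph{admissible} if $Y_0=Y\times_XX_0$ is connected.
\end{defn}

\begin{rmk}\label{adm}
An admissible cover of an admissible cover $Y$, taken with respect to $Y_0\to Y$, is admissible. Covers of degree prime to $|\Gamma|$ are admissible. So if $X$ has genus at least $2$, cyclic covers of large prime degree are admissible covers of arbitrarily large genus.

Suppose that $\varphi\colon\piN(X)\to\bar G$ is surjective and that $X_0$ corresponds to $\Gamma=\bar G(k)$. Then $\varphi$ stays surjective on every admissible cover $Y$, because $\piN(Y)$ contains $\piN(X)^0$ and maps onto $\Gamma$.
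\end{rmk}

\begin{defn}
A vector bundle on a curve is \emph{positively filtered} if it is an iterated extension of line bundles of positive degree.
\end{defn}

\begin{lem}\label{filtered}
On a curve of genus $g$, a semistable bundle of rank $r$ and slope greater than $(1-1/r)g$ is positively filtered. In particular, if $Q$ is semistable of rank $r$ and slope $g-1$, and $g>r(\deg D+1)$, then $Q(-D)$ is positively filtered.
\end{lem}

\begin{proof}
By Mukai and Sakai \cite{MS}, a bundle of rank $r$ and slope $\mu$ has a line subbundle of degree at least $\mu-(1-1/r)g$. So the bundle has a line subbundle of positive degree. The property that all non-zero quotient bundles have slope greater than $(1-1/r)g$ passes to the quotient by this subbundle, and we conclude by induction on the rank.
\end{proof}

\begin{lem}\label{semistable}
Let $X$ be a curve of genus $g\geq2$.
\begin{enumerate}
\item If $E\neq0$ is essentially finite, then $B\otimes E$ is semistable of slope $g-1$.
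\item The bundle $B^e$ is semistable for all $e\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bundles $E$ and $F^*E$ are semistable of degree $0$. The powers of the ideal of the diagonal give a decreasing filtration of $F^*(B\otimes E)$ with graded pieces $\Omega^{\otimes i}\otimes F^*E$, $1\leq i\leq p-1$. For $i\geq2$ the canonical connection induces an isomorphism from the $i$-th piece to the $(i-1)$-st piece tensored with $\Omega$.

Let $Q\subseteq B\otimes E$ be a subbundle, and let $r_i$ be the ranks of the induced graded pieces of $F^*Q$. As $F^*Q$ is horizontal, $r_1\geq\dots\geq r_{p-1}$. Hence
\[
p\deg Q\leq(2g-2)\sum_i i\,r_i\leq(2g-2)\,\frac p2\sum_i r_i,
\]
and the slope of $Q$ is at most $g-1$.

(2) By \cite[Th\'eor\`eme 4.1.1]{Ra82}, $B\otimes L$ has no cohomology for general $L\in\Pic^0(X)$. Since $B^e$ is an iterated extension of the bundles $F^j_*B$, the same holds for $B^e\otimes L$. A bundle without cohomology is semistable.
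\end{proof}

\begin{lem}\label{torsion}
Let $U$ be a dense open subset of an abelian variety $A\neq0$. For every sufficiently large prime $\ell$, there is a subgroup of order $\ell$ whose non-zero elements all lie in $U$.
\end{lem}

\begin{proof}
Let $a=\dim A$, let $\Delta$ be an effective divisor containing $A\setminus U$, and let $H$ be very ample. For $\ell\neq p$ choose $H_1,\dots,H_{a-1}\in|H|$ through the origin whose intersection meets $[\ell](\Delta)$ in a finite set. Then $\Delta\cap\bigcap_i[\ell]^{-1}H_i$ is finite and contains $\Delta\cap A[\ell]$. So the latter set has at most $\ell^{2a-2}(\Delta\cdot H^{a-1})$ points. There are at least $\ell^{2a-1}$ subgroups of order $\ell$, and any two of them meet only in $0$.
\end{proof}

\section{\'Etale covers and the cohomology of positive bundles}

In this section we prove Theorem \ref{III}. We first produce sections of line bundles of small degree.

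\begin{lem}\label{theta}
Let $C$ be a curve of genus $g\geq2$, and let $n\geq2$ be a divisor of $g$ prime to $p$. Let $C_1\to C$ and $C_2\to C_1$ be the maximal abelian \'etale covers of exponent $n$. Then every line bundle of degree at least $g/n$ on $C$ has a non-zero section on $C_2$.
\end{lem}

\begin{proof}
It suffices to treat a line bundle $N$ of degree exactly $g/n$. Embed $C$ in its Jacobian $J$, so that $C_1=[n]^{-1}(C)$. Let $\Theta$ be a symmetric line bundle on $J$ defining the principal polarization. It has degree $g$ on $C$, so $N^n\cong(\Theta\otimes P^n)|_C$ for some $P\in\Pic^0(J)$. Now $[n]^*\Theta\cong\Theta^{n^2}$ and $[n]^*P\cong P^n$. Therefore, on $C_1$, the pullback of $N$ and the restriction of $(\Theta\otimes P)^n$ have the same $n$-th power. They become isomorphic on $C_2$, and $(\Theta\otimes P)^n$ is globally generated.
\end{proof}

Next we study Frobenius on a family of line bundles. Let $Z$ be a curve and $A\subseteq\Pic^0(Z)$ a non-zero abelian subvariety. Fix $e\geq1$, and let $\phi\colon Z\to Z^{(e)}$ be the relative Frobenius. The map $\phi^*\colon A^{(e)}\to A$ is the iterated Verschiebung, so its kernel $K$ has order $p^{e\dim A}$. Let $\mathcal K$ be the restriction of a Poincar\'e bundle to $Z^{(e)}\times K$, and let $\mathcal E$ be its direct image on $Z^{(e)}$. A trivialization of $\phi^*\mathcal K$ gives a map $\mathcal E\to\phi_*\sO_Z\otimes_k\sO(K)$, that is, a map
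\[
u\colon\mathcal E\otimes_k\sO(K)^\vee\longrightarrow\phi_*\sO_Z .
\]

\begin{lem}\label{surj}
The map $u$ is generically surjective.
\end{lem}

\begin{proof}
Put $L=k(Z)$ and $L'=k(Z^{(e)})=L^{p^e}$. Choose a generator of $\mathcal K$ over the Artinian ring $L'\otimes\sO(K)$. The trivialization sends it to a unit $w\in L\otimes\sO(K)$. The generic image of $u$ is the smallest $L'$-subspace $R\subseteq L$ with $w\in R\otimes\sO(K)$.

The bundle $\mathcal K$ is multiplicative in the variable from $K$, and all global functions on $Z\times K\times K$ come from $K\times K$. Hence
\[
w(x)\,w(y)=c(x,y)\,w(x+y)\qquad\text{for some }c\in L'\otimes\sO(K\times K).
\]
Comparing coefficients gives $R\cdot R\subseteq R$. So $R$ is a field between $L'$ and $L$.

If $R\neq L$, then $R\subseteq L^p$. The trivializing section of $\phi^*\mathcal K$ then comes from a rational section on $Z^{(1)}\times K$, which is regular and nowhere zero by faithful flatness. Thus $K$ lies in the kernel of the Verschiebung $A^{(e)}\to A^{(1)}$. This is impossible, because that kernel has order $p^{(e-1)\dim A}$.
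\end{proof}

Let $E$ be a vector bundle on $Z$ with an isomorphism $F^*E\cong E$. If $M\in\Pic^0(Z)$ has prime order $\ell\neq p$ and $Z_M\to Z$ is the associated cyclic cover, then
\[
H^1(Z_M,E)=\bigoplus_{i\in\mathbb Z/\ell}H^1(Z,E\otimes M^i),
\]
and Frobenius maps the $i$-th summand to the $pi$-th. We write $H^1(E\otimes M^i)_\sst$ for the intersection of the $i$-th summand with $H^1(Z_M,E)_\sst$.

\begin{prop}\label{key}
Let $D$ be an effective divisor on $Z$ such that $H^1(Z,E\otimes M(D))\neq0$ for all $M\in A(k)$. For every sufficiently large prime $\ell$, there is $M\in A(k)$ of order $\ell$ such that
\[
H^1(E\otimes M^i)_\sst\longrightarrow H^1(Z,E\otimes M^i(D))
\]
is non-zero for all $i\not\equiv0\pmod\ell$.
\end{prop}

\begin{proof}
For $j\geq1$ consider the iterated Frobenius
\[
\Phi_j(M)\colon H^1(Z,E\otimes M)\longrightarrow H^1(Z,E\otimes M^{p^j}).
\]
Its linearization is the pullback from $H^1(Z^{(j)},E^{(j)}\otimes M^{(j)})$. Over a dense open subset of $A^{(j)}$, these linearizations are the fibres of a morphism of vector bundles. So $\Phi_j(M)$ has a constant rank $r_j$ for $M$ in a dense open subset $U_j\subseteq A$. Since $\Phi_{j+1}(M)$ factors through $\Phi_j(M)$, we have $r_{j+1}\leq r_j$. Choose $e\geq1$ with $r_e=r_{e+1}$, and put $q=p^e$.

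We claim that the composite
\[
\Psi(M)\colon H^1(E\otimes M)\longrightarrow H^1(E\otimes M^q)\longrightarrow H^1(E\otimes M^q(D))
\]
is non-zero for $M$ in a dense open subset $U'\subseteq A$. Again the linearizations are the fibres of a morphism of vector bundles on a dense open subset $W\subseteq A^{(e)}$, and its formation commutes with base change. If the claim fails, this morphism is zero.

Choose $M'\in A^{(e)}(k)$ such that the finite scheme $M'+K$ lies in $W$. Put $M''=\phi^*M'\in A(k)$. Restricting the zero morphism to $M'+K$ shows that the composite
\[
H^1(Z^{(e)},E^{(e)}\otimes M'\otimes\mathcal E)\otimes\sO(K)^\vee\xrightarrow{\ u\ }H^1(Z,E\otimes M'')\longrightarrow H^1(Z,E\otimes M''(D))
\]
is zero. A generically surjective map of sheaves on a curve is surjective on $H^1$. So both arrows are surjective, the first by Lemma \ref{surj}. This contradicts the hypothesis on $D$ and proves the claim.

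By Lemma \ref{torsion}, for large $\ell$ there is $M$ of order $\ell$ with all its non-trivial powers in $U_e\cap U_{e+1}\cap U'$. On $\bigoplus_{i\neq0}H^1(E\otimes M^i)$ the maps $F^e$ and $F^{e+1}$ then have the same rank. So the semisimple part of this sum is the image of $F^e$. In other words, $H^1(E\otimes M^{iq})_\sst$ is the image of $\Phi_e(M^i)$. The proposition follows because $\Psi(M^i)\neq0$ and $q$ is invertible modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
We prove the general statement, with $\Gamma=\Gal(X_0/X)$. Suppose that $0\to E'\to E\to E''\to0$ is exact and that $Y_0$ kills $H^1(X_0,E'')$. Then the classes of $H^1(X_0,E)$ come from $H^1(Y_0,E')$ after pullback. By induction on the rank we may therefore assume that $E=N$ is a line bundle of positive degree.

\emph{Step 1: sections.} Let $g_0$ be the genus of $X_0$. Choose a prime $n>\max(p|\Gamma|,g_0)$. By Dirichlet's theorem there is a prime $m>p|\Gamma|$ such that $n$ divides $1+m(g_0-1)$. Replace $X$ by a cyclic \'etale cover of degree $m$. The new curve $X_0$ has genus $1+m(g_0-1)$, which is divisible by $n$ and less than $mn$, and now $\deg N\geq m$.

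Let $Z\to X_0$ be the cover $C_2\to C$ of Lemma \ref{theta} for $C=X_0$. It is Galois over $X$, and $\Gal(Z/X_0)$ is an $n$-group. Let $A\subseteq\Pic^0(Z)$ be the image of $\Pic^0(X_0)$. Then $A\neq0$, and
\begin{equation}\label{sections}
H^0(Z,N\otimes M^{-1})\neq0\qquad\text{for all }M\in A(k).
\end{equation}

\emph{Step 2: products.} We claim that $H^1(Z,N)$ is spanned by the products $s\cup\zeta$, where
\[
s\in H^0(Z,N\otimes M^{-1}),\qquad\zeta\in H^1(M)_\sst,
\]
and $M\in A(k)$ has prime order not dividing $p|\Gamma|$. If not, Serre duality gives a non-zero $t\in H^0(Z,\Omega\otimes N^{-1})$ orthogonal to all these products. Let $D$ be the divisor of $t$. Then $H^1(Z,M(D))$ is dual to $H^0(Z,N\otimes M^{-1})$, which is non-zero by \eqref{sections}. Proposition \ref{key}, with $E=\sO$, gives $M$ and $\zeta$ as above with $t\zeta\neq0$ in $H^1(Z,M(D))$. Some $s$ pairs non-trivially with $t\zeta$, a contradiction.

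\emph{Step 3: killing the products.} Finitely many products span $H^1(Z,N)$. Let $b$ be the least common multiple of the orders of the bundles $M$ that occur. Let $Z_1\to Z$ be the maximal abelian \'etale cover of exponent $b$, with group $\Delta$. As $b$ is prime to $p$, there is a unique decomposition of $\Delta$-modules
\[
H^1(Z_1,\F_p)=H^1(Z_1,\F_p)^\Delta\oplus I.
\]
By Artin--Schreier theory $H^1(Z_1,\sO)_\sst=H^1(Z_1,\F_p)\otimes k$. On $Z_1$ each of the classes $\zeta$ lies in this space and belongs to a non-trivial character of $\Delta$, so it lies in $I\otimes k$. Let $Z_2\to Z_1$ be the elementary abelian $p$-cover with group $I^\vee$ defined by $I$. It kills all the classes $\zeta$. Hence $H^1(Z,N)\to H^1(Z_2,N)$ is zero.

\emph{Step 4: descent.} The covers $Z_1$ and $Z_2$ are canonical, so they are Galois over $X$. We have $H^j(\Delta,I^\vee)=0$ for all $j\geq0$. By the Hochschild--Serre spectral sequence, $H^2(\Gal(Z_1/X),I^\vee)=0$. Thus $\Gal(Z_2/X)\to\Gal(Z_1/X)$ splits. The kernel of $\Gal(Z_1/X)\to\Gamma$ has order prime to $|\Gamma|$, so this map splits too, by the Schur--Zassenhaus theorem. Therefore $\Gamma$ lifts to a subgroup $\tilde\Gamma\subseteq\Gal(Z_2/X)$. The curve $Y=Z_2/\tilde\Gamma$ satisfies $Y\times_XX_0=Z_2$, as required.
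\end{proof}

We will use the theorem in the following form.

\begin{prop}\label{tools}
Let $X$ have genus at least $2$, and fix a Galois \'etale cover $X_0\to X$.
\begin{enumerate}
\item If $Q$ is a positively filtered bundle on $X$, some admissible cover kills $H^1(X,Q)$.
\item Let $E\neq0$ be essentially finite. Some admissible cover kills $H^1(X,B\otimes E)$, and $\dim H^0(Y,B\otimes E)$ is unbounded as $Y$ runs over the admissible covers.
\item Let $\mathbb V\neq0$ be an $\F_p$-local system on $X$. The stable rank of Frobenius on $H^1(Y,\mathbb V\otimes\sO)$ is unbounded as $Y$ runs over the admissible covers.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The trace of the \'etale cover $X_0\to X$ is a surjection of sheaves, so $H^1(X_0,Q)\to H^1(X,Q)$ is surjective. It commutes with base change to $Y$. Now apply Theorem \ref{III} to the pullback of $Q$ to $X_0$.

(2) Put $Q=B\otimes E$ and fix $d\geq1$. Choose an admissible cover $X'$ of genus greater than $(d+1)\operatorname{rk}Q$, and an effective divisor $D$ of degree $d$ on $X'$. By Lemmas \ref{semistable} and \ref{filtered}, $Q(-D)$ is positively filtered. By (1), an admissible cover $Y\to X'$ kills $H^1(X',Q(-D))$. This group surjects onto $H^1(X',Q)$, which is therefore killed as well. Moreover every section of $Q|_D$ lifts to a section of $Q$ after pullback to $Y$. So $\dim H^0(Y,Q)\geq d$.

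(3) Apply Proposition \ref{key} with $Z=X$, $A=\Pic^0(X)$, $E=\mathbb V\otimes\sO$ and $D=0$. Its hypothesis holds by Riemann--Roch. For every large prime $\ell$ we get a cyclic cover of degree $\ell$ on which the stable rank is at least $\ell-1$.
\end{proof}

\section{Embedding problems with solvable kernel}\label{s3}

Let $(\varphi,\alpha)$ be an embedding problem for a curve $X$ of genus at least $2$, with kernel $N$. Let $P$ be the $\bar G$-torsor given by $\varphi$. Admissibility refers to the Galois cover with group $\Gamma=\bar G(k)$.

Suppose that $N$ is solvable and is a minimal non-trivial normal subgroup of $G$. Its derived subgroup, its identity component and its Frobenius kernel are normal in $G$. So $N$ is commutative, and it is either \'etale or of height one. In the second case the $p$-th powers span a $G$-stable restricted ideal of $\Lie N$, which must be $0$ or $\Lie N$. Hence $N$ is isomorphic to one of
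\begin{equation}\label{types}
(\mathbb Z/\ell)^r\ \ (\ell\neq p\text{ prime}),\qquad(\mathbb Z/p)^r,\qquad\mu_p^r,\qquad\alpha_p^r .
\end{equation}
The group $\bar G$ acts on $N$. Let $\mathcal N$ be the twist of $N$ by $P$. The groups $H^i(Y,\mathcal N)$ are vector spaces over $\F_\ell$, $\F_p$, $\F_p$ and $k$ respectively, and dimensions are taken over these fields.

\begin{lem}\label{cohomology}
In this situation some admissible cover kills $H^2(X,\mathcal N)$, and $\dim H^1(Y,\mathcal N)$ is unbounded as $Y$ runs over the admissible covers.
\end{lem}

\begin{proof}
In the first three cases of \eqref{types} the automorphism scheme of $N$ is \'etale, so the action of $\bar G$ factors through $\Gamma$.

\emph{The case $(\mathbb Z/\ell)^r$.} For admissible $Y$, Poincar\'e duality identifies $H^2(Y,\mathcal N)$ with the coinvariants $N_\Gamma(-1)$, and pullback is multiplication by the degree. On an admissible cover of large genus there is a character $\pi_1^{\text{\'et}}\to\mathbb Z/\ell$ that does not factor through $\Gamma$. It defines an admissible cover of degree $\ell$, which kills $H^2$. The Euler characteristic formula gives $\dim H^1(Y,\mathcal N)\geq(2g_Y-2)r$.

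\emph{The case $(\mathbb Z/p)^r$.} By the Artin--Schreier sequence, $H^2(X,\mathcal N)=0$, and $\dim H^1(Y,\mathcal N)$ is the stable rank of Frobenius on $H^1(Y,\mathcal N\otimes\sO)$. Apply Proposition \ref{tools}(3).

\emph{The case $\mu_p^r$.} Here $\mathcal N=\mu_p\otimes\mathbb V$ for an $\F_p$-local system $\mathbb V$. Put $E=\mathbb V\otimes\sO$. By \cite{AM} there is a natural long exact sequence
\[
0\to H^1(Y,\mathcal N)\to H^0(Y,\Omega\otimes E)\xrightarrow{1-C}H^0(Y,\Omega\otimes E)\to H^2(Y,\mathcal N)\to H^1(Y,\Omega\otimes E),
\]
where $C$ is the Cartier operator. Since $1-C$ is surjective, the last arrow is injective. The bundle $\Omega\otimes E$ is positively filtered by Lemma \ref{filtered}, so Proposition \ref{tools}(1) gives the assertion on $H^2$. The dimension of $H^1(Y,\mathcal N)$ is the stable rank of $C$. By Serre duality this is the stable rank of Frobenius on $H^1(Y,E^\vee)$, and Proposition \ref{tools}(3) applies.

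\emph{The case $\alpha_p^r$.} The automorphism scheme of $N$ is $\operatorname{GL}(\Lie N)$. Let $E$ be the essentially finite bundle associated with $P$ and $\Lie N$. There is an exact sequence of fppf sheaves $0\to\mathcal N\to E\to F^*E\to0$. On the Zariski site the second map is the injection $E\to F_*F^*E$, whose cokernel is $B\otimes E$. Hence
\[
H^i(Y,\mathcal N)=H^{i-1}(Y,B\otimes E),
\]
and Proposition \ref{tools}(2) gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}(1)]
We use induction on the order of $N$. If $1\neq N'\subsetneq N$ is normal in $G$, we solve first for $G/N'\to\bar G$ and then for $G\to G/N'$. So we may assume that $N$ is minimal normal. By Remark \ref{adm} we may replace $X$ by any admissible cover.

The obstruction to lifting $P$ to a $G$-torsor lies in $H^2(X,\mathcal N)$. By Lemma \ref{cohomology} we may assume that it vanishes. A lift of $P$ can be pointed compatibly with $P$, because $k$ is algebraically closed. This gives $\psi\colon\piN(X)\to G$ with $\alpha\psi=\varphi$. Its image $H$ satisfies $HN=G$. The subgroup $H\cap N$ is normalized by $H$ and by $N$, hence by $G$. So either $\psi$ is surjective, and we are done, or $H$ is a complement to $N$.

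Assume then that $G=N\rtimes\bar G$. For admissible $Y$, every class $c\in H^1(Y,\mathcal N)$ defines a $G$-torsor lifting $P_Y$. If this torsor is not Nori-reduced, the argument just given shows that it is induced from $P_Y$ by a section $\bar G\to G$. Sections correspond to crossed homomorphisms $\bar G\to N$. So $c$ then lies in the image of the natural linear map
\begin{equation}\label{crossed}
Z^1(\bar G,N)\longrightarrow H^1(Y,\mathcal N).
\end{equation}
The source does not depend on $Y$, and it is finite-dimensional. For \'etale $N$ this is clear. For $N=\alpha_p^r$ it is a subspace of $\sO(\bar G)^r$. For $N=\mu_p^r$, a crossed homomorphism is trivial on $\bar G(k)$ and is determined by its restriction to $\bar G^0$, which lies in the finite group $\Hom(\bar G^0,N)$.

By Lemma \ref{cohomology} there is an admissible $Y$ for which \eqref{crossed} is not surjective. Any class outside its image gives a proper solution.
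\end{proof}

\begin{proof}[Proof of Corollary \ref{cI}]
Apply Theorem \ref{I}(1) with $\bar G=1$ and $G$ the Cartier dual of $K$. This gives a Nori-reduced $G$-torsor on an \'etale cover $Y$. Under the natural isomorphism $H^1(Y,G)=\Hom(K,\Pic^0(Y))$, a torsor comes from a proper subgroup of $G$ exactly when the homomorphism factors through a proper quotient of $K$. So the homomorphism is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cII}]
By Theorem \ref{galois}, $\piN(X)^0$ is the filtered intersection of the groups $\piN(Y)$, for $Y$ an \'etale cover. So a surjection $\piN(X)^0\to\bar G$ extends to some $\piN(Y)$. Theorem \ref{I}(1) lifts it to a surjection $\piN(Y')\to G$, where $Y'\to Y$ is an \'etale cover. Since $G$ is connected, the restriction to $\piN(Y')^0=\piN(X)^0$ is still surjective.

If $k$ is countable, there are only countably many pointed finite torsors over $X$. Hence the maximal pro-solvable quotient of $\piN(X)^0$ is the limit of a sequence of solvable infinitesimal group schemes with surjective transition maps. Take two curves and an isomorphism between finite quotients of the two limits, starting with the trivial quotients. By the first assertion, it lifts to an isomorphism between larger finite quotients, one of which can be prescribed. Enlarging the two sides alternately gives an isomorphism of the limits.
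\end{proof}

\section{Torsors coming from the affine line}

In this section we prove Theorem \ref{II}. We construct a function whose poles are so wildly ramified that a given torsor on $\A^1$ extends across them after pullback.

Let $H$ be an infinitesimal group scheme killed by the $e$-th power of Frobenius, and put $q=p^e$. Let $R$ be the ring of a smooth affine curve over $k$, or a localization of it. An $H$-torsor $P$ over $R$ has a unique point over $R^{1/q}$. Indeed $\sO(P)^q\subseteq R$, so $h\mapsto(h^q)^{1/q}$ defines such a point, and $H$ has no non-trivial points over reduced rings. By descent, $H$-torsors over $R$ are therefore equivalent to cocycles
\[
c\in H(R^{1/q}\otimes_RR^{1/q}).
\]
This is functorial in $R$ and $H$. In particular a torsor reduces to a subgroup $H'$ if and only if its cocycle takes values in $H'$.

For $R=k[t]$ put $\tau=t^{1/q}\otimes1$ and $\epsilon=1\otimes t^{1/q}-t^{1/q}\otimes1$. The ring above is then $k[\tau,\epsilon]/(\epsilon^q)$, and a cocycle $c(\tau,\epsilon)$ satisfies $c(\tau,0)=1$.

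\begin{proof}[Proof of Theorem \ref{II}]
Let $P$ be a Nori-reduced $H$-torsor on $\A^1$, with cocycle $c$. Choose $m\geq1$ such that for all $h\in\sO(H)$
\begin{equation}\label{cocycle}
h(c)=h(1)+\sum_{i=1}^{q-1}a_i(\tau)\epsilon^i\qquad\text{with }\deg a_i\leq m.
\end{equation}
The kernels of the maps $\sO(H)\to k[\tau,\epsilon]/(t^M,\epsilon^q)$ stabilize as $M$ grows, because $\sO(H)$ is finite-dimensional. So we can fix $M\geq1$ such that $c$ modulo $t^M$ does not take values in a proper subgroup of $H$.

Let $X_0\to X$ be the Galois cover with group $\Gamma$, and put $d=M|\Gamma|+1$. After replacing $X$ by an admissible cover, we may assume that the genus of $X_0$ exceeds $(q-1)(md+M|\Gamma|+1)$. On $X_0$ choose a point $x$ with orbit $S=\Gamma x$, and a reduced divisor $D$ of degree $d$ disjoint from $S$. Consider the $\sO$-submodule
\[
\mathcal F=\sO(D)+\sO(-mD)\cdot\sO^{1/q}
\]
of the constant sheaf $k(X_0)^{1/q}$. It equals $\sO^{1/q}$ away from $D$, and there is an exact sequence
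\[
0\longrightarrow\sO(D-MS)\longrightarrow\mathcal F(-MS)\longrightarrow B^e(-mD-MS)\longrightarrow0 .
\]
The line bundle on the left has degree $1$. The bundle on the right is positively filtered by Lemmas \ref{semistable} and \ref{filtered}. By Theorem \ref{III}, there is an admissible $Y$ such that $Y_0$ kills $H^1(X_0,\mathcal F(-MS))$. So any section of $\mathcal F|_{MS}$ lifts to a section of $\mathcal F$ after pullback to $Y_0$.

For each point of $X_0$ fix a uniformizer, denoted $z$; it is also a uniformizer at the points of $Y_0$ above it. We obtain $w\in H^0(Y_0,\mathcal F)$ with
\[
w\equiv z^{1/q}\ \text{ above }x,\qquad w\equiv0\ \text{ above }S\setminus\{x\},
\]
where the congruences are modulo $z^M\sO^{1/q}$. Then $f=w^q$ is a rational function on $Y_0$, with poles only above $D$. The torsor $f^*P$ has cocycle $c(w\otimes1,\ 1\otimes w-w\otimes1)$.

At a point above $D$ write $w=w_1+w_2$, with $w_1\in z^{-1}\sO$ and $w_2\in z^m\sO^{1/q}$. Then
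\[
w\in z^{-1}\sO^{1/q},\qquad1\otimes w-w\otimes1=1\otimes w_2-w_2\otimes1\in z^m(\sO^{1/q}\otimes_\sO\sO^{1/q}).
\]
By \eqref{cocycle} the cocycle is integral at this point. Therefore $f^*P$ extends to an $H$-torsor $P'$ on all of $Y_0$.

The product $P''=\prod_{\gamma\in\Gamma}\gamma^*P'$ is a $\Gamma$-equivariant $H^\Gamma$-torsor on $Y_0$. So it is a torsor under $H\wr\Gamma$ over $Y$, lifting $Y_0\to Y$. Let $y\in Y_0$ lie above $x$, and let $\gamma\in\Gamma$. Reduce the cocycle of $P''$ modulo the $M$-th power of the maximal ideal of $\gamma^{-1}y$. Its $\gamma$-th component is $c$ modulo $t^M$, and its other components are trivial. Hence every subgroup of $H^\Gamma$ to which $P''$ reduces contains the $\gamma$-th factor. As $\gamma$ is arbitrary, $\piN(Y_0)\to H^\Gamma$ is surjective. So $\piN(Y)\to H\wr\Gamma$ is surjective.
\end{proof}

\section{Arbitrary kernels and essentially finite covers}

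To prove Theorem \ref{I}(2) we still need large \'etale quotients. We use two known results.

The first is due to Ducrohet and Mehta \cite{DM}, and rests on Hrushovski's twisted Lang--Weil estimate. On a curve of genus at least $2$ over $k$, the bundles trivialized by an \'etale cover are dense in the moduli space of stable bundles of rank $n$ with trivial determinant.

The second is \cite[Theorem 0.5]{LP}. There is a representation $W$ of $\PGL_n$ such that every finite subgroup $S\subset\PGL_n(k)$ has one of the following properties:
\begin{itemize}
\item $S$ stabilizes a subspace of $W$ that is not stable under $\PGL_n$;
\item $S$ lies between $\PGL_n^\sigma$ and its derived group, for some Frobenius map $\sigma$.
\end{itemize}

\begin{lem}\label{etale}
Let $X$ have genus at least $2$, let $\Gamma$ be a finite quotient of $\pi_1^{\text{\rm\'et}}(X)$, and let $\Lambda$ be a finite group. There are an admissible cover $Y$, a finite group $S\supseteq\Lambda$ and a homomorphism $\pi_1^{\text{\rm\'et}}(Y)\to S$ such that $\pi_1^{\text{\rm\'et}}(Y)\to\Gamma\times S$ is surjective.
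\end{lem}

\begin{proof}
Choose a prime $n>\max(|\Gamma|,|\Lambda|+2,p,4)$, so that $\Lambda$ embeds in the alternating group $A_n$. Take $W$ as above. Let $b$ bound the dimensions of the Grassmannians of $W$, and choose an admissible $Y$ of genus $g>b+1$.

After stratifying and making finite base changes, we can parametrize the subspaces of $W$ that are not $\SL_n$-stable by finitely many varieties $T$ of dimension at most $b$. We can also arrange that their reduced stabilizers are the fibres of smooth subgroup schemes $\mathbf H\subset\SL_{n,T}$. These fibres have dimension at most $n^2-2$.

Let $E$ be a stable $\SL_n$-bundle on $Y$ with finite \'etale monodromy, and suppose that the monodromy stabilizes the subspace $W_t$. Then $E$ has a reduction to $\mathbf H_t$ for which the bundles associated with $W_t$ and with $\Lie\mathbf H_t$ have degree $0$.

Consider the stack of all triples consisting of $t\in T$, a stable $E$, and a reduction with these two degrees zero. It is of finite type, since such a reduction is a section of bounded degree of a scheme which is quasi-finite over a Grassmann bundle. It has finite stabilizers, and it is smooth over $T$ of relative dimension $(g-1)\dim\mathbf H_t$. Its image in the moduli space thus has dimension at most
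\[
b+(g-1)(n^2-2)<(g-1)(n^2-1).
\]
The right-hand side is the dimension of the moduli space. By \cite{DM}, there is therefore a bundle with finite \'etale monodromy whose projective monodromy group $S$ has the second property listed above.

So $S$ contains, with index $1$ or $n$, a simple group $\operatorname{PSL}_n(q')$ or $\operatorname{PSU}_n(q')$ with trivial centralizer. This simple group contains $A_n$, through permutation matrices. Every non-trivial quotient of $S$ has order at least $n>|\Gamma|$. Hence $S$ and $\Gamma$ have no non-trivial common quotient, and the map to $\Gamma\times S$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}(2)]
Put $\Gamma=\bar G(k)$ and $\Lambda=G(k)$. By Lemma \ref{etale} and Remark \ref{adm}, we may assume that $\piN(X)$ maps onto $\Gamma'=\Gamma\times S$, with $S\supseteq\Lambda$. We regard $\Lambda$ as a subgroup of $\Gamma'$ by means of $\alpha$ and this inclusion.

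Embed $G^0$ in the $e$-th Frobenius kernel $H$ of $\SL_n$, where $n\geq3$ is prime to $p$ and larger than the order of $\bar G$. The successive quotients of the Frobenius filtration of $H$ are simple of order $p^{n^2-1}$, since $\mathfrak{sl}_n$ is simple. So $H$ has no non-trivial homomorphism to a quotient of $\bar G$.

By \cite[Theorem 1.2(2)]{Ot}, $H$ is a quotient of $\piN(\A^1_k)$. Theorem \ref{II} gives an \'etale cover $Y$ and a surjection $\piN(Y)\to H\wr\Gamma'$ lifting the map to $\Gamma'$. The restriction of $\varphi$ to $\piN(Y)$ is surjective by Remark \ref{adm}. We claim that
\[
\rho\colon\piN(Y)\longrightarrow\bar G\times_\Gamma(H\wr\Gamma')
\]
is surjective. By Goursat's lemma its image is the fibre product of the two factors over a common quotient $Q$, which maps onto $\Gamma$. The group $H^{\Gamma'}$ maps trivially to $Q$, so $Q$ is \'etale. Being a quotient of $\bar G$, it equals $\Gamma$. This proves the claim.

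Write $\Gamma'=\bigsqcup_i\Lambda\gamma_i$. Sending a point $h$ of $G^0$ to the function $\lambda\gamma_i\mapsto\lambda^{-1}h\lambda$ gives a $\Lambda$-equivariant embedding $G^0\to H^{\Gamma'}$. It extends to an embedding $j\colon G=G^0\rtimes\Lambda\to H\wr\Gamma'$ over $\Gamma$. Thus $(\alpha,j)$ identifies $G$ with a subgroup of the target of $\rho$.

The inverse image $\rho^{-1}(G)$ has finite index in $\piN(X)$. By Theorem \ref{galois} it is $\piN(Y')$ for an inflexible essentially finite cover $Y'\to X$. The restriction $\rho\colon\piN(Y')\to G$ is a proper solution.
\end{proof}

\section{Counterexamples}

We first note that the hypothesis on the genus, and the passage to a cover, are both needed in Theorem \ref{I}.

\begin{ex}
If $X$ is an elliptic curve, $\piN(X)$ is commutative. So no subgroup of it has a non-commutative quotient.

If $X$ is ordinary, then $H^1(X,\alpha_p)=0$, and $\alpha_p$ is not a quotient of $\piN(X)$. By the Deuring--Shafarevich formula, the same holds for every Galois \'etale cover of $X$ whose group is a $p$-group.
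\end{ex}

The next example shows that covers of degree prime to $p$ are not enough either.

\begin{ex}
Let $Y\to X$ be an \'etale cover of degree prime to $p$. The trace splits the map $H^1(X,N)\to H^1(Y,N)$. So $Y$ does not kill $H^1(X,\sO(x))$, which has dimension $g-1$. For the same reason Theorem \ref{III} is false in characteristic $0$.

Now let $X$ be non-ordinary, and let $0\neq\xi\in H^1(X,\sO)$ satisfy $F\xi=0$. It defines a surjection $\piN(X)\to\alpha_p$. For large $e$ the class $\xi$ is not in the image of $F^{e-1}$. This remains true on $Y$, because the trace commutes with Frobenius. So the $\alpha_p$-torsor does not lift to an $\alpha_{p^e}$-torsor over any such $Y$.
\end{ex}

Finally, the degree must be strictly positive in Theorem \ref{III}.

\begin{ex}
Let $X$ and $\xi$ be as in the previous example. For every curve $Y$ the connecting map $H^0(Y,B)\to H^1(Y,\sO)$ is injective, and its image is the kernel of Frobenius. So $\xi$ comes from a non-zero exact form. This form stays non-zero on every \'etale cover, and hence no \'etale cover kills $H^1(X,\sO)$.
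\end{ex}

\end{document}
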